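\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\ror}{\mathcal{R}}
\newcommand{\six}{\mathrm{six}}
\newcommand{\kkE}{\mathit{KK}_{\mathcal{E}}}
\newcommand{\ksix}{K_{\mathrm{six}}}
\newcommand{\tk}{\underline{K}}
\newcommand{\fe}{\mathfrak{e}}
\newcommand{\ff}{\mathfrak{f}}
\newcommand{\Inn}{\overline{\operatorname{Inn}}}
\newcommand{\at}[1]{\langle #1\rangle}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Pext}{Pext}
\DeclareMathOperator{\Nat}{Nat}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\id}{id}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
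\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\begin{document}
\title[Splitting and multicoefficient theorems]{Splitting and multicoefficient theorems in Kirchberg's ideal-related $\mathit{KK}$-theory}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{KK-theory, UCT, UMCT, automorphisms}
\subjclass[2020]{Primary: 46L35; Secondary: 19K35, 46L80}

\begin{abstract}
For $C^*$-algebras with one specified ideal and finitely generated $K$-theory, we determine when Bonkat's universal coefficient theorem splits. We compute the kernel and cokernel of the map from ideal-related $\mathit{KK}$-theory to the homomorphisms of each of the two versions of total $K$-theory studied by Eilers, Restorff and Ruiz. Even for the finer version, the map is in general neither injective nor surjective. We then characterize the systems of coefficients for which a universal multicoefficient theorem does hold. They are also the systems which classify automorphisms of stable essential extensions of UCT Kirchberg algebras, and every indecomposable six term exact sequence of finite abelian groups has to occur in them.
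\end{abstract}
\maketitle

\section{Introduction}

Kirchberg's ideal-related $\mathit{KK}$-theory classifies the separable, nuclear, stable, $\mathcal O_\infty$-absorbing $C^*$-algebras, together with the isomorphisms between them (\cite{Kir}, \cite{Gabe}). To use this classification one has to express the bivariant groups in terms of $K$-theory. For simple algebras there are two tools. The Universal Coefficient Theorem (UCT) of Rosenberg and Schochet (\cite{RS}) splits, and so gives the additive structure. The Universal Multicoefficient Theorem (UMCT) of Dadarlat and Loring (\cite{DL}) describes composition by means of $K$-theory with coefficients in the cyclic groups $\Z_n$.

We consider algebras with one specified ideal. Throughout, an \emph{extension} is a short exact sequence $e\colon A_0\hookrightarrow A_1\twoheadrightarrow A_2$ of separable, nuclear $C^*$-algebras in the bootstrap category $\mathcal N$. Its six term sequence $\ksix(e)$ is an object of the category $\mathcal Z_6$ of cyclic six term complexes of abelian groups, and $Se$ denotes its suspension.

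\begin{theorem}[Bonkat's UCT, \cite{Bon}; see also \cite{MN2}]\label{thm:uct}
For extensions $e_1$ and $e_2$ there is a natural short exact sequence
\[
\Ext^1_{\mathcal Z_6}(\ksix(e_1),\ksix(Se_2))\hookrightarrow\kkE(e_1,e_2)\twoheadrightarrow\Hom_{\mathcal Z_6}(\ksix(e_1),\ksix(e_2)).
\]
An element of $\kkE(e_1,e_2)$ which induces an isomorphism on $\ksix$ is invertible.
\end{theorem}

Bonkat obtained a splitting under additional hypotheses. Eilers, Restorff and Ruiz showed by example in \cite{ERR1} that there need not be one. They also considered the invariant $\tk_\six$, made up of the six term sequences with all cyclic coefficients, and gave examples in which the natural map
\[
\Gamma^{\six}_{e_1,e_2}\colon\kkE(e_1,e_2)\longrightarrow\Hom_\Lambda(\tk_\six(e_1),\tk_\six(e_2))
\]
is not injective, or not surjective. In \cite{ERR2} they proposed a finer invariant $\tk_\cE$, \emph{ideal-related $K$-theory with coefficients}, which overcomes these examples, and they went on to prove the following.

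\begin{theorem}[Eilers--Restorff--Ruiz's UMCT, \cite{ERR3}]\label{thm:err}
Suppose that each of $e_1$ and $e_2$ has finitely generated $K$-theory, zero exponential map, and a quotient with free $K_1$-group. Then the natural map
\[
\Gamma^{\cE}_{e_1,e_2}\colon\kkE(e_1,e_2)\longrightarrow\Hom_\Lambda(\tk_\cE(e_1),\tk_\cE(e_2))
\]
is an isomorphism.
\end{theorem}

This covers the Cuntz--Krieger algebras with one non-trivial ideal. The introduction of \cite{ERR3} notes that the hypotheses can be relaxed, and leaves open whether the invariant can be amended to handle all purely infinite algebras with a unique ideal. We answer this question within the bootstrap category, and replace each of the counterexamples of \cite{ERR1} by an exact criterion.

Theorem~\ref{thm:split} decides when the UCT is pure, and hence, for finitely generated $K$-theory, when it splits. In particular, if $\ksix(e)$ is finitely generated, then the UCT for $(e,e')$ splits for every $e'$ if and only if $\ksix(e)$ is itself split exact.

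Theorem~\ref{thm:defect} computes the kernels and cokernels of $\Gamma^\six$ and $\Gamma^\cE$ whenever $M=\ksix(e_1)$ is finitely generated. With $N=\ksix(Se_2)$, the answer for $\Gamma^\six$ is an exact sequence
\[
0\to H^1(M,N)\to\kkE(e_1,e_2)\to\Hom_\Lambda(\tk_\six(e_1),\tk_\six(e_2))\to H^2(M,N)\to0,
\]
where $H^k(M,N)$ is the group of homotopy classes of chain maps of degree $k$. The answer for $\Gamma^\cE$ contains Theorem~\ref{thm:err}. It also shows that $\tk_\cE$ does not satisfy a UMCT in general, even for finite $K$-groups. Injectivity fails without the hypothesis on the exponential map, and surjectivity fails without the hypothesis on $K_1$ (Examples~\ref{ex:inj} and~\ref{ex:surj}).

Our main result, Theorem~\ref{thm:main}, says exactly which coefficients are needed. A system of coefficient extensions gives a UMCT for finitely generated $K$-theory if and only if every finite \emph{exact} complex in $\mathcal Z_6$ is a direct summand of the torsion in the $K$-theory of a finite sum of coefficients. It gives a UMCT for all extensions if and only if this holds for \emph{every} finite complex. By Theorem~\ref{thm:aut}, the same conditions decide whether the invariant computes $\Aut(e)/\Inn(e)$ for stable essential extensions of Kirchberg algebras. The list of coefficients is of wild type, and Theorem~\ref{thm:any} shows that it cannot be avoided by using additive invariants of some other kind.

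The method is to pass from an exact complex to its torsion subcomplex, which need not be exact. This turns the study of the maps $\Gamma$ into a problem about finite complexes (Proposition~\ref{prop:red}). Several ingredients are borrowed. Lemma~\ref{lem:tors} is a concrete case of the approximation theory of Auslander and Buchweitz (\cite{AB}), which Dell'Ambrogio, Stevenson and \v S\v tov\'\i\v cek applied to universal coefficient theorems in \cite{DSS}. The fact that one gets a UMCT by using \emph{all} compact objects as coefficients is an instance of Brown--Adams representability (\cite{Nee}, \cite{DSS}); we include a short proof of that implication but do not claim it as new. For the necessity of the coefficients we use the almost split sequences of Auslander and Reiten (\cite{AR}; see \cite{Hap} for the triangulated version).

\section{Preliminaries}

The extensions, with the groups $\kkE$ as morphisms, form a triangulated category with countable direct sums. The functor $\ksix$ is homological and preserves these sums, and Theorem~\ref{thm:uct} is natural for all morphisms of this category (\cite{MN1}, \cite{MN2}). We write Kasparov products as compositions, and $x_*$ for $\ksix(x)$. Let $\ror$ be the class of essential extensions whose ideal and quotient are Kirchberg algebras. By \cite[Proposition~5.4]{Ror}, every countable exact complex in $\mathcal Z_6$ is $\ksix(e)$ for a stable $e\in\ror$. By Bott periodicity it is also of the form $\ksix(Se')$.

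A \emph{complex} is an object $M=(M_i)_{i\in\Z_6}$ of $\mathcal Z_6$, with differential $d\colon M_i\to M_{i+1}$. We place $K_j(A_i)$ in degree $i+3j$, so suspension moves the groups by three places. Unadorned $\Hom$ and $\Ext$ are taken in $\mathcal Z_6$. A complex is finite, or finitely generated, if its six groups are. We write $ZM$, $tM$ and ${}_nM$ for the subcomplexes of cycles, of torsion elements, and of elements killed by $n$.

For an abelian group $G$, the \emph{stalk} $G\at{i}$ has $G$ in degree $i$ and zero elsewhere. The \emph{disc} $G\at{i,i+1}$ has $G$ in degrees $i$ and $i+1$, joined by the identity. Thus
\begin{equation}\label{eq:adj}
\begin{gathered}
\Hom(G\at{i,i+1},M)=\Hom_\Z(G,M_i),\qquad
\Hom(M,G\at{i-1,i})=\Hom_\Z(M_i,G),\\
\Hom(G\at{i},M)=\Hom_\Z(G,Z_iM).
\end{gathered}
\end{equation}
A complex is \emph{split exact} if it is a direct sum of discs, or equivalently if it is contractible. The discs $P_i=\Z\at{i,i+1}$ are projective generators, and an exact complex of free groups is a direct sum of them. Hence every exact complex has a resolution of length one by sums of the $P_i$. The sums can be taken finite if the complex is finitely generated.

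We denote by $H^k(M,N)$ the $k$th cohomology group of the complex whose $k$-cochains are the families $\phi_i\in\Hom_\Z(M_i,N_{i+k})$, with coboundary $d\phi-(-1)^k\phi d$.

\begin{lemma}\label{lem:tors}
Let $N$ be an exact complex.
\begin{enumerate}[(1)]
\item $\Ext^2(M,N)=0$ for every complex $M$.
\item Let $M$ be finitely generated. Then $\Hom(M,N)\to\Hom(tM,N)$ is surjective, and each map in its kernel factors through a finite sum of the $P_i$. Restriction gives isomorphisms $\Ext^1(M,N)\cong\Ext^1(tM,N)$ and $H^k(M,N)\cong H^k(tM,N)$.
\item Every finite complex is isomorphic to $tM$ for a finitely generated exact complex $M$.
\end{enumerate}
\end{lemma}

\begin{proof}
The sequence $\Z\at{i+1}\hookrightarrow P_i\twoheadrightarrow\Z\at{i}$ gives $\Ext^1(\Z\at{i},N)=Z_{i+1}N/dN_i=0$. If $L$ is a complex of free groups, then $ZL$ and $L/ZL$ are sums of stalks $\Z\at{i}$, so $\Ext^1(L,N)=0$. The first syzygy of any complex consists of free groups, and (1) follows.

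For (2), put $L=M/tM$. The long exact sequence gives the surjectivity and the statement about $\Ext^1$. Let $Q\to N$ be a surjection from a sum of the $P_i$. Its kernel is exact, so every map $L\to N$ lifts to $Q$, and the lift lands in a finite partial sum. In particular every map from $L$ to an exact complex is null-homotopic, so $H^k(L,N)=0$ for all $k$. As $tM\hookrightarrow M\twoheadrightarrow L$ splits in each degree, the last isomorphism follows.

For (3), let $T$ be finite. Choose surjections $G_i\to Z_iT$ from finitely generated free groups, and let $R_i\subseteq G_i$ be the preimage of $dT_{i-1}$. Let $L$ be the direct sum of the complexes $R_i\hookrightarrow G_i$, placed in degrees $i-1$ and $i$. Lifting each $R_i\to dT_{i-1}$ to $T_{i-1}$ gives a chain map $L\to T$ which is an isomorphism on cohomology. Its mapping cone is exact and has torsion subcomplex $T$.
\end{proof}

We recall the coefficient extensions of \cite{ERR2}. For $n\ge2$ let $\mathbb I_n$ be the mapping cone of the unital map $\C\to\mathsf M_n$, and put
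\[
\ff_{1,0}\colon\C\hookrightarrow\C\twoheadrightarrow0,\qquad
\ff_{n,0}\colon\mathbb I_n\hookrightarrow\mathbb I_n\twoheadrightarrow0,\qquad
\fe_{n,0}\colon S\mathsf M_n\hookrightarrow\mathbb I_n\twoheadrightarrow\C .
\]
Passing $i$ times to the mapping cone sequence of the quotient map gives $\ff_{1,i}$, $\ff_{n,i}$ and $\fe_{n,i}$, for $0\le i\le5$. We read $i$ modulo $6$. We have $\ksix(\ff_{1,i})\cong P_i$ and $\ksix(\ff_{n,i})\cong\Z_n\at{i+3,i+4}$, while $\ksix(\fe_{n,i})$ is $\Z\xrightarrow{n}\Z\to\Z_n$ in degrees $i+2$, $i+3$, $i+4$.

\begin{definition}
A \emph{coefficient system} is a countable set $\cC$ of extensions with finitely generated $K$-theory which contains the six $\ff_{1,i}$. Put $\tk_\cC(e)=(\kkE(c,e))_{c\in\cC}$. The group $\Hom_\cC(\tk_\cC(e_1),\tk_\cC(e_2))$ consists of the families of homomorphisms $\alpha\colon\kkE(c,e_1)\to\kkE(c,e_2)$ such that $\alpha(yz)=\alpha(y)z$ for all $z\in\kkE(c',c)$ and $c,c'\in\cC$. Composition defines
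\[
\Gamma^\cC_{e_1,e_2}\colon\kkE(e_1,e_2)\longrightarrow\Hom_\cC(\tk_\cC(e_1),\tk_\cC(e_2)).
\]
We write $t\cC$ for the full subcategory of $\mathcal Z_6$ whose objects are the direct summands of finite direct sums of the complexes $t\ksix(c)$, $c\in\cC$.
\end{definition}

By the definition in \cite{ERR3}, $\Gamma^\cE$ is the map attached to the system $\cC_\cE$ of all $\ff_{n,i}$ and $\fe_{n,i}$. The category $t\cC_\cE$ consists of the finite sums of finite discs and finite stalks.

Likewise $\Gamma^\six$ is attached to the system $\cC_\six$ of all $\ff_{n,i}$, and $t\cC_\six$ consists of the finite sums of finite discs. Indeed, the $\ff_{n,i}$ represent the groups of $\tk_\six$ (\cite[Section~1]{ERR3}), so the operations between these groups are the elements of the $\tk_\six(\ff_{n,i})$. One of the three algebras in $\ff_{n,i}$ is $\mathit{KK}$-trivial. The total K-theory of the second is generated by the universal class under the Bockstein operations (\cite{DL}), and $d$ maps it onto that of the third. So all operations are generated by $d$ and the Bockstein operations, as in the definition of $\Hom_\Lambda$ in \cite{ERR1}.

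For complexes $M$ and $N$, let $\Nat_\cC(M,N)$ be the group of natural transformations from $\Hom(-,M)$ to $\Ext^1(-,N)$, both regarded as additive functors on $t\cC$. Define
\[
\gamma_M=\gamma^\cC_M\colon\Ext^1(M,N)\longrightarrow\Nat_\cC(M,N),\qquad\gamma_M(\xi)(g)=g^*\xi .
\]
If $M$ is finitely generated and $N$ is exact, then Lemma~\ref{lem:tors} identifies $\gamma_M$ with $\gamma_{tM}$.

\begin{proposition}\label{prop:red}
Let $M=\ksix(e_1)$ and $N=\ksix(Se_2)$. The inclusion in Theorem~\ref{thm:uct} identifies $\ker\gamma_M$ with $\ker\Gamma^\cC_{e_1,e_2}$, and $\coker\gamma_M\cong\coker\Gamma^\cC_{e_1,e_2}$.
\end{proposition}

\begin{proof}
Restriction to the $\ff_{1,i}$ maps $\Hom_\cC(\tk_\cC(e_1),\tk_\cC(e_2))$ to $\Hom(M,\ksix(e_2))$. Let $D$ be the kernel. The composite of this restriction with $\Gamma^\cC$ is the surjection in Theorem~\ref{thm:uct}. So $\Gamma^\cC$ has the same kernel and cokernel as the induced map $\Ext^1(M,N)\to D$, which we now identify with $\gamma_M$.

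Let $c\in\cC$. By Theorem~\ref{thm:uct} and Lemma~\ref{lem:tors}, the map
\begin{equation}\label{eq:restr}
\kkE(c,e_1)\longrightarrow\Hom(t\ksix(c),M)
\end{equation}
is surjective. We claim that each $y$ in its kernel factors through a finite sum of the $\ff_{1,i}$. The chain map $y_*$ factors through a finite sum of the $P_i$. Lifting the two factors and subtracting their product, we may assume $y_*=0$. Choose a triangle $q\to c\to q'$ in which $q$ is a finite sum of the $\ff_{1,i}$ and $\ksix(q)\to\ksix(c)$ is onto. Then $y$ vanishes on $q$, so it factors through $q'$. The groups of $\ksix(q')$ embed in those of $\ksix(q)$, so they are finitely generated and free. Hence $q'$ is equivalent to a finite sum of the $\ff_{1,i}$, which proves the claim.

Now let $\alpha\in D$ and $y\in\kkE(c,e_1)$. For each $z\colon\ff_{1,i}\to c$ we have $\alpha(y)z=\alpha(yz)=0$. Thus $\alpha(y)_*=0$, that is,
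\[
\alpha(y)\in\Ext^1(\ksix(c),N)\cong\Ext^1(t\ksix(c),N).
\]
By the claim and naturality, $\alpha$ vanishes on the kernel of \eqref{eq:restr}. It therefore induces maps $\Hom(t\ksix(c),M)\to\Ext^1(t\ksix(c),N)$. These are natural, because every chain map $t\ksix(c')\to t\ksix(c)$ comes from $\kkE(c',c)$, by the surjectivity in \eqref{eq:restr}. Conversely, composing a natural family of such maps with \eqref{eq:restr} gives an element of $D$. Natural transformations of additive functors extend uniquely to finite sums and summands. Hence $D\cong\Nat_\cC(M,N)$, and $\Gamma^\cC$ corresponds to $\gamma_M$ by naturality of the UCT.
\end{proof}

\section{Splitting}

A short exact sequence of abelian groups is \emph{pure} if, for each $n$, every element of the quotient killed by $n$ has a lift killed by $n$. The pure sequences are the direct limits of split ones, and a pure sequence whose first term has finite exponent splits (\cite[Chapter~V]{Fuchs}). An exact complex $M$ is \emph{pure exact} if all the sequences $Z_iM\hookrightarrow M_i\twoheadrightarrow Z_{i+1}M$ are pure. This is equivalent to exactness of ${}_nM$ for all $n$, and also to exactness of $M/nM$ for all $n$.

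For $n\ge2$ put $e^{(n)}=\mathbb I_n\otimes e$. The mapping cone triangle gives Bockstein morphisms
\begin{equation}\label{eq:bock}
e^{(n)}\xrightarrow{\ \beta\ }e\xrightarrow{\ n\ }e\xrightarrow{\ \rho\ }Se^{(n)} .
\end{equation}
With $M=\ksix(e)$, the map $\beta_*$ has image ${}_nM$ and its kernel is killed by $n$, while $\rho_*$ embeds $M/nM$ in $\ksix(Se^{(n)})$. This surjection and this embedding split in each degree separately, since the ordinary mod $n$ coefficient sequence splits (\cite{RS}).

\begin{theorem}\label{thm:split}
\begin{enumerate}[(1)]
\item The UCT for $(e_1,e_2)$ is pure if and only if, for each $n\ge2$, every chain map $f\colon\ksix(e_1)\to\ksix(e_2)$ with $nf=0$ factors in $\mathcal Z_6$ through $\beta_*\colon\ksix(e_2^{(n)})\to\ksix(e_2)$. The same holds with $\rho_*\colon\ksix(e_1)\to\ksix(Se_1^{(n)})$ in place of $\beta_*$. If $\ksix(e_1)$ is finitely generated, the UCT is pure if and only if it splits.
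\item For any extension $e$ the following are equivalent.
\begin{enumerate}[(a)]
\item $\ksix(e)$ is pure exact.
\item The UCT for $(e,e')$ is pure for every extension $e'$.
\item The UCT for $(e',e)$ is pure for every extension $e'$.
\end{enumerate}
In each of (b) and (c) it suffices to let $e'$ run through the $\fe_{n,i}$.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) By \eqref{eq:bock}, an element $x\in\kkE(e_1,e_2)$ satisfies $nx=0$ if and only if $x=\beta y$ for some $y\in\kkE(e_1,e_2^{(n)})$. Every chain map $\ksix(e_1)\to\ksix(e_2^{(n)})$ has the form $y_*$. So $f$ has a lift killed by $n$ exactly when it factors through $\beta_*$. The argument for $\rho$ is the same. If $\ksix(e_1)$ is finitely generated, then the $\Ext$ term of the UCT has finite exponent by Lemma~\ref{lem:tors}(2), which gives the last statement.

(2) Let $M=\ksix(e)$ and assume (a). Taking $n$-torsion and reducing modulo $n$ commute with direct limits. They therefore take pure sequences to pure sequences of groups of finite exponent, and these split. So ${}_nM$ and $M/nM$ are sums of discs. By \eqref{eq:adj}, the degreewise splittings noted above yield a chain map section of $\ksix(e^{(n)})\to{}_nM$ and a chain map retraction of $M/nM\to\ksix(Se^{(n)})$. Now (b) and (c) follow from (1).

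Assume (b) for the $\fe_{n,i}$, and suppose that $x\in M_j/nM_j$ is a cycle of $M/nM$ but not a boundary. As $\Z_n$ is an injective cogenerator for $\Z_n$-modules, some homomorphism $M_j/nM_j\to\Z_n$ kills the boundaries but not $x$. It defines a chain map
\[
f\colon M\to M/nM\to\Z_n\at{j}=t\ksix(\fe_{n,j-4}),
\]
and $f=g\rho_*$ for some $g$ by (1). The complex $\ksix(Se^{(n)})$ is torsion, so $g$ takes values in $\Z_n\at{j}$ and kills all boundaries. That complex is also exact, so the cycle $\rho_*x$ is a boundary. This contradicts the choice of $f$. Hence every $M/nM$ is exact.

Finally assume (c) for the $\fe_{n,i}$, and let $x\in M_j$ satisfy $dx=0=nx$. Let $u,v$ be generators of $\ksix(\fe_{n,j-2})$ in degrees $j,j+1$, with $du=nv$. The chain map $f$ with $f(u)=x$ and $f(v)=0$ is killed by $n$, so $f=\beta_*g$ for some $g$. Since $g(v)\in\ker\beta_*$, we have $dg(u)=ng(v)=0$. Thus $g(u)=dw$ for some $w$, and $x=d\beta_*w$ with $n\beta_*w=0$. Hence every ${}_nM$ is exact.
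\end{proof}

So the nonsplitting found in \cite{ERR1} for the pair $(\fe_{n,0},S\fe_{n,1})$ occurs, in each variable, for every extension whose six term sequence is not pure exact. For finitely generated complexes, pure exact is the same as split exact.

\section{Kernels, cokernels and examples}

\begin{theorem}\label{thm:defect}
Let $M=\ksix(e_1)$ be finitely generated, let $e_2$ be any extension, and put $N=\ksix(Se_2)$ and $T=tM$. Let $T^\circ$ denote $T$ with the differential replaced by zero. Then
\begin{align}
\ker\Gamma^\six_{e_1,e_2}&\cong H^1(M,N),\qquad\coker\Gamma^\six_{e_1,e_2}\cong H^2(M,N),\label{eq:six}\\
\ker\Gamma^\cE_{e_1,e_2}&\cong\ker\bigl(H^1(T,N)\to H^1(ZT,N)\bigr),\label{eq:kerE}\\
\coker\Gamma^\cE_{e_1,e_2}&\cong\coker\bigl(H^1(T^\circ,N)\to H^1(ZT,N)\bigr),\label{eq:cokE}
\end{align}
where both maps are restrictions. Explicitly, the group in \eqref{eq:cokE} is
\begin{equation}\label{eq:explicit}
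\bigoplus_{i\in\Z_6}\frac{\Hom_\Z(Z_iT,Z_{i+1}N)}{d\circ\Hom_\Z(Z_iT,N_i)+\Hom_\Z(T_i,Z_{i+1}N)|_{Z_iT}}\,.
\end{equation}
\end{theorem}

The proof uses the following lemma. Call a short exact sequence $U\overset{\iota}{\hookrightarrow}V\overset{\pi}{\twoheadrightarrow}T$ of finite complexes a \emph{$\cC$-presentation} of $T$ if $V\in t\cC$ and every map from an object of $t\cC$ to $T$ lifts to $V$.

\begin{lemma}\label{lem:pres}
For a $\cC$-presentation of $T$ and an exact complex $N$,
\[
\ker\gamma_T\cong\coker\bigl(\Hom(V,N)\to\Hom(U,N)\bigr),\qquad\coker\gamma_T\cong\ker\gamma_U .
\]
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:tors}(1), the sequence
\[
\Hom(V,N)\to\Hom(U,N)\to\Ext^1(T,N)\xrightarrow{\pi^*}\Ext^1(V,N)\xrightarrow{\iota^*}\Ext^1(U,N)\to0
\]
is exact. The lifting property gives $\ker\gamma_T=\ker\pi^*$, which proves the first formula. On $t\cC$ we have $\Hom(-,T)=\Hom(-,V)/\Hom(-,U)$. By Yoneda's lemma, $\alpha\mapsto\alpha(\pi)$ therefore identifies $\Nat_\cC(T,N)$ with
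\[
\{\eta\in\Ext^1(V,N):\iota^*\eta\in\ker\gamma_U\},
\]
and $\gamma_T$ becomes $\pi^*$. The second formula follows from the exact sequence.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:defect}]
By Proposition~\ref{prop:red} we have to compute the kernel and cokernel of $\gamma_T$.

For any finite complex $T$ let $V=\bigoplus_iT_i\at{i,i+1}$. Thus $V_i=T_i\oplus T_{i-1}$ and $d(x,y)=(0,x)$. By \eqref{eq:adj}, the map $\pi(x,y)=x+dy$ gives a $\cC_\six$-presentation, which is functorial in $T$. Through $y\mapsto(-dy,y)$, its kernel $U$ is the complex with $U_i=T_{i-1}$ and differential $-d$. So $\Hom(U,N)$ is the group of $1$-cocycles from $T$ to $N$. A map $V\to N$ has the form $(x,y)\mapsto hx+dhy$ for an arbitrary $0$-cochain $h$, and it restricts to $dh-hd$ on $U$. Lemma~\ref{lem:pres} now gives
\begin{equation}\label{eq:nat}
\ker\gamma^{\six}_T\cong H^1(T,N),\quad\text{naturally in }T.
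\end{equation}
Applying this to $U$, we get $\coker\gamma_T^{\six}\cong H^1(U,N)=H^2(T,N)$. Together with Lemma~\ref{lem:tors}(2), this proves \eqref{eq:six}.

The complex $ZT$ is a sum of stalks, and every map from a stalk to $T$ lands in it. Hence $\ker\gamma_T^\cE$ consists of the elements of $\ker\gamma_T^\six$ which restrict to zero on $ZT$. So \eqref{eq:kerE} follows from \eqref{eq:nat}.

For the same reason, the map $V\oplus ZT\to T$, $(x,y,z)\mapsto x+dy+z$, gives a $\cC_\cE$-presentation. An element of degree $i$ in its kernel is determined by the pair $(x,y)$, which ranges over $Z_iT\oplus T_{i-1}$, and the differential is $(x,y)\mapsto(0,x)$. The kernel is therefore $\bigoplus_iU^i$, where $U^i$ is the complex $Z_iT\hookrightarrow T_i$ in degrees $i$ and $i+1$. By Lemma~\ref{lem:pres}, $\coker\gamma^\cE_T\cong\bigoplus_i\ker\gamma^\cE_{U^i}$. Consider
\[
(Z_iT)\at{i+1}\hookrightarrow(Z_iT)\at{i,i+1}\oplus T_i\at{i+1}\twoheadrightarrow U^i,
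\]
where the first map is $z\mapsto(z,-z)$ and the second is the sum of the inclusions. The second map is split surjective in each degree, and also on the cycles of each degree. By \eqref{eq:adj} this is a $\cC_\cE$-presentation. Lemma~\ref{lem:pres} and \eqref{eq:adj} identify $\ker\gamma^\cE_{U^i}$ with the $i$th summand of \eqref{eq:explicit}. Since $ZT$ and $T^\circ$ have zero differential, \eqref{eq:explicit} is the cokernel in \eqref{eq:cokE}.
\end{proof}

In the next two examples $p$ is a prime, and $e_1$ is an extension for which $\ksix(e_1)$ is
\[
W\colon\quad\Z_p\hookrightarrow\Z_{p^2}\twoheadrightarrow\Z_p\quad\text{in degrees }0,1,2 .
\]
All its $K_1$-groups vanish, so $e_1$ satisfies the hypotheses of Theorem~\ref{thm:err}.

\begin{example}\label{ex:inj}
Let $\ksix(e_2)$ be the same sequence placed in degrees $2,3,4$. The quotient of $e_2$ has zero $K_1$-group, but the exponential map is not zero. The complex $N$ sits in degrees $5,0,1$. A $1$-cochain from $W$ to $N$ is just a map from $W_0=\Z_p$ to $N_1=\Z_p$, and there are no non-zero $2$-cochains. Every composite $\Z_p\to\Z_{p^2}\to\Z_p$ is zero, so all $1$-coboundaries vanish and $H^1(W,N)=\Z_p$. As $Z_0W=0$, we have $H^1(ZW,N)=0$. Hence
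\[
\ker\Gamma^\cE_{e_1,e_2}\cong\Z_p .
\]
\end{example}

\begin{example}\label{ex:surj}
Let $e_2=Se_1$. Both boundary maps of $e_2$ vanish, but the $K_1$-group of its quotient is $\Z_p$. Here $N\cong W$, and only $i=1$ contributes to \eqref{eq:explicit}. The numerator is $\Hom_\Z(p\Z_{p^2},\Z_p)\cong\Z_p$. Both terms in the denominator consist of composites $\Z_p\to\Z_{p^2}\to\Z_p$, so they vanish. Hence
\[
\coker\Gamma^\cE_{e_1,Se_1}\cong\Z_p .
\]
\end{example}

\begin{corollary}
Let $M=\ksix(e_1)$ be finitely generated and $T=tM$. Let $e_2$ range over the extensions with finitely generated $K$-theory.
\begin{enumerate}[(1)]
\item $\Gamma^\six_{e_1,e_2}$ is injective for all $e_2$ if and only if it is surjective for all $e_2$, and this happens if and only if $M$ is split exact.
\item $\Gamma^\cE_{e_1,e_2}$ is surjective for all $e_2$ if and only if $Z_iT$ is a direct summand of $T_i$ for each $i$.
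\end{enumerate}
\end{corollary}

\begin{proof}
If $M$ is contractible, all $H^k(M,N)$ vanish. For the converse let $k\in\{1,2\}$, and take $N_{i+k}=M_i$ with differential $(-1)^kd$. The identity is then a $k$-cocycle, and it is a coboundary only if $M$ is contractible. In (2), the condition is sufficient by \eqref{eq:explicit}. For necessity, use Lemma~\ref{lem:tors}(3) to choose $N$ with $tN=(Z_iT)\at{i+1}$. Then $\Hom_\Z(Z_iT,N_i)=0$, so the vanishing of \eqref{eq:explicit} forces the identity of $Z_iT$ to extend to a map $T_i\to tN_{i+1}=Z_iT$.
\end{proof}

\begin{remark}
Theorem~\ref{thm:err} is recovered as follows. Suppose that $T$ is concentrated in degrees $0,1,2$ and that $N_1$ and $N_2$ are torsion free. Then a $1$-cochain on $T$, $T^\circ$ or $ZT$ is just a map from $T_2=Z_2T$ to $N_3$, and all $1$-coboundaries on $ZT$ are zero. So the groups \eqref{eq:kerE} and \eqref{eq:cokE} vanish. Under the hypotheses of Theorem~\ref{thm:err}, the disc $K_1(A_0)\at{3,4}$ splits off each of the two six term sequences. Discs contribute nothing to the two groups, and what remains is of the form just described.
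\end{remark}

\section{Coefficients for a multicoefficient theorem}

Let $\Pext^1(M,N)$ be the group of classes in $\Ext^1(M,N)$ which restrict to zero on every finitely generated subcomplex of $M$.

\begin{theorem}\label{thm:main}
Let $\cC$ be a coefficient system.
\begin{enumerate}[(1)]
\item The following are equivalent.
\begin{enumerate}[(a)]
\item $\Gamma^\cC_{e_1,e_2}$ is bijective whenever $e_1$ and $e_2$ have finitely generated $K$-theory.
\item $\Gamma^\cC_{e_1,e_2}$ is injective whenever $e_1$ and $e_2$ have finite $K$-theory.
\item $t\cC$ contains every finite exact complex.
\end{enumerate}
\item The following are equivalent.
\begin{enumerate}[(a)]
\item For all extensions $e_1$ and $e_2$, the natural maps form a short exact sequence
\[
\Pext^1(\ksix(e_1),\ksix(Se_2))\hookrightarrow\kkE(e_1,e_2)\twoheadrightarrow\Hom_\cC(\tk_\cC(e_1),\tk_\cC(e_2)).
\]
\item $\Gamma^\cC_{e_1,e_2}$ is injective whenever $e_1$ has finitely generated $K$-theory.
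\item $t\cC$ contains every finite complex.
\end{enumerate}
\end{enumerate}
\end{theorem}

We first construct, for each indecomposable finite exact complex, a class which no other coefficient can detect. This is the construction of \cite{AR}, carried out over $\Z$.

\begin{lemma}\label{lem:ar}
Let $X\neq0$ be an indecomposable finite exact complex. There are a finite exact complex $\tau X$, killed by the exponent of $X$, and a non-zero $w\in\Ext^1(X,\tau X)$ such that $g^*w=0$ for every chain map $g\colon M\to X$ which has no right inverse.
\end{lemma}

\begin{proof}
Write $G^\vee=\Hom_\Z(G,\Q/\Z)$. By \eqref{eq:adj}, the exact functor $\Hom(P_i,-)^\vee$ is represented by $(\Q/\Z)\at{i-1,i}$. So for a finite sum $Q$ of the $P_i$, the functor $\Hom(Q,-)^\vee$ is represented by a complex $\nu Q$ which is injective and exact. Choose a resolution $Q_1\hookrightarrow Q_0\twoheadrightarrow X$ by such sums. Applying $\Hom(-,M)^\vee$ gives an exact sequence
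\[
0\to\Ext^1(X,M)^\vee\to\Hom(M,\nu Q_1)\to\Hom(M,\nu Q_0)\to\Hom(X,M)^\vee\to0,
\]
natural in $M$. Its middle map is induced by a chain map $\nu Q_1\to\nu Q_0$, whose kernel we call $\tau X$.

Take $M=P_i$. Since $\Hom(X,P_i)=0$, the map $\nu Q_1\to\nu Q_0$ is surjective, and so $\tau X$ is exact. Moreover $(\tau X)_i=\Ext^1(X,P_i)^\vee$. The group $\Ext^1(X,P_i)$ is finitely generated and killed by the exponent of $X$, so $\tau X$ is finite and killed by that exponent. We have found an injective resolution of $\tau X$, and therefore a natural isomorphism
\[
\Ext^1(M,\tau X)\cong\Hom(X,M)^\vee .
\]

The finite ring $\End(X)$ has no non-trivial idempotents, so it is local. Choose a non-zero $\chi\in\End(X)^\vee$ which vanishes on the ideal of non-units, and let $w$ correspond to $\chi$. Then $g^*w$ corresponds to the character $u\mapsto\chi(gu)$ of $\Hom(X,M)$. If $g$ has no right inverse, then no $gu$ is a unit, and this character is zero.
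\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
In both parts it is clear that (a) implies (b). We put $N=\ksix(Se_2)$ and use Proposition~\ref{prop:red} throughout.

\emph{Part (1), (b) implies (c).} If (c) fails, then some indecomposable finite exact complex $X$ lies outside $t\cC$. No map from an object of $t\cC$ to $X$ has a right inverse, so the class $w$ of Lemma~\ref{lem:ar} lies in $\ker\gamma_X$. Thus (b) fails when $\ksix(e_1)=X$ and $N=\tau X$.

\emph{Part (1), (c) implies (a).} Let $e_2$ have finitely generated $K$-theory. We first show that $\gamma_T$ is injective for every finite complex $T$. By Lemma~\ref{lem:tors}(3), $T=t\ksix(c)$ for an extension $c$ with finitely generated $K$-theory. Regard $x\in\ker\gamma_T$ as a torsion element of the finitely generated group $\kkE(c,e_2)$, and choose $n\ge2$ killing the torsion subgroup of that group. The complex $\ksix(c^{(n)})$ is finite and exact, so it belongs to $t\cC$. Hence $x\beta=0$, and \eqref{eq:bock} gives $x=ny$ for some $y\in\kkE(c,e_2)$. Then $y$ is torsion too, so $x=ny=0$.

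Next we show that $\gamma_T$ is surjective. Let $\alpha\in\Nat_\cC(T,N)$. For each surjection $\pi\colon V\to T$ with $V\in t\cC$, put
\[
\Xi(\pi)=\{\xi\in\Ext^1(T,N):\pi^*\xi=\alpha(\pi)\}.
\]
Such surjections exist, since $t\cC$ contains the finite discs. Let $\iota\colon U\to V$ be the kernel of $\pi$. For any map $g$ from an object of $t\cC$ to $U$ we have $g^*\iota^*\alpha(\pi)=\alpha(\pi\iota g)=0$. As $\gamma_U$ is injective, $\iota^*\alpha(\pi)=0$, and so $\Xi(\pi)$ is not empty. For two surjections $\pi$ and $\pi'$, the map $(\pi,\pi')\colon V\oplus V'\to T$ satisfies $\Xi((\pi,\pi'))=\Xi(\pi)\cap\Xi(\pi')$. Since $\Ext^1(T,N)$ is finite, some $\xi$ lies in every $\Xi(\pi)$. Any map $g$ from an object of $t\cC$ to $T$ is a component of a surjection $(g,\pi)$. Hence $g^*\xi=\alpha(g)$, and $\gamma_T(\xi)=\alpha$.

\emph{Part (2), (b) implies (c).} Let $T$ be a finite complex, and choose $e_1$ with finitely generated $K$-theory and $t\ksix(e_1)=T$. Let $b$ be the direct sum of one copy of $c$ for each of the countably many pairs $(c,y)$ with $c\in\cC$ and $y\in\kkE(c,e_1)$. Complete the canonical morphism to a triangle $b\to e_1\xrightarrow{x}e_2$. By construction $\Gamma^\cC(x)=0$. So $x=0$, and $b\to e_1$ has a section. On $\ksix$ this section lands in a finite partial sum. Passing to torsion subcomplexes gives $T\in t\cC$.

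\emph{Part (2), (c) implies (a).} Write $M=\ksix(e_1)$ as the union of an increasing sequence of finitely generated subcomplexes $M^k$. Each $tM^k$ is in $t\cC$, and every map from a finite complex to $M$ lands in one of them. Yoneda's lemma and Lemma~\ref{lem:tors}(2) give
\[
\Nat_\cC(M,N)\cong\varprojlim\Ext^1(tM^k,N)\cong\varprojlim\Ext^1(M^k,N),
\]
and $\gamma_M$ becomes the restriction map. Its kernel is $\Pext^1(M,N)$. It is surjective by the long exact sequence of the telescope $\bigoplus_kM^k\hookrightarrow\bigoplus_kM^k\twoheadrightarrow M$.
\end{proof}

\begin{remark}
By the Krull--Schmidt theorem, Theorem~\ref{thm:main}(1) yields a minimal invariant for finitely generated $K$-theory. It consists of $\ksix$ and one group $\kkE(c,-)$ for each isomorphism class of indecomposable finite exact complexes $\ksix(c)$, and none of the latter groups can be left out. The corresponding list in the simple case consists of the cyclic groups of prime power order. Here it includes $A\hookrightarrow B\twoheadrightarrow B/A$ for every indecomposable pair of a finite abelian group $B$ and a subgroup $A$. Ringel and Schmidmeier have shown that the category of such pairs is controlled wild already when $p^7B=0$ (\cite{RiS}).
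\end{remark}

\section{Automorphisms of purely infinite algebras with one ideal}

For $e\in\ror$, let $\Inn(e)$ be the group of automorphisms which are pointwise limits of automorphisms implemented by unitaries in the multiplier algebra of $A_1$. For a coefficient system $\cC$ we consider the sequence
\begin{equation}\label{eq:aut}
\{1\}\to\Inn(e)\to\Aut(e)\to\Aut_\cC(\tk_\cC(e))\to\{1\}.
\end{equation}
It was shown in \cite{ERR1} that for $\cC_\six$ it can fail to be exact at both of the last two groups.

\begin{theorem}\label{thm:aut}
\begin{enumerate}[(1)]
\item The sequence \eqref{eq:aut} is exact for all stable $e\in\ror$ with finitely generated $K$-theory if and only if $t\cC$ contains every finite exact complex.
\item It is exact for all stable $e\in\ror$ if and only if $t\cC$ contains every finite complex.
\item There is a stable $e\in\ror$ with finite $K$-theory such that, for $\cC=\cC_\cE$, it is exact neither at $\Aut(e)$ nor at $\Aut_\cC(\tk_\cC(e))$.
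\end{enumerate}
\end{theorem}

We need Kirchberg's theorem in the following form (\cite{Kir}; \cite[Theorems E, F and G]{Gabe}). It applies because the algebras in $\ror$ absorb $\mathcal O_\infty$ (\cite[Theorem~4.3]{TW}). Let $e,e'\in\ror$ be stable, and call a $*$-homomorphism $e\to e'$ \emph{full} if the induced maps of the ideals and of the quotients are injective. Then every element of $\kkE(e,e')$ is induced by a full $*$-homomorphism, which is unique up to asymptotic unitary equivalence. Every invertible element is induced by an isomorphism.

\begin{lemma}\label{lem:inn}
Let $e\in\ror$ be stable and $\phi\in\Aut(e)$. Then $\phi\in\Inn(e)$ if and only if $\phi$ acts as the identity on $\kkE(c,e)$ for every $c$ with finitely generated $K$-theory.
\end{lemma}

\begin{proof}
For the first implication we use a device familiar from ordinary $\mathit{KK}$-theory (cf.\ \cite{Dad}). If $\operatorname{Ad}u_k\to\phi$, then there is a $*$-homomorphism $\Phi\colon e\to C(\mathbb N\cup\{\infty\})\otimes e$ with $\operatorname{ev}_k\Phi=\operatorname{Ad}u_k$ and $\operatorname{ev}_\infty\Phi=\phi$. Let $j$ be the embedding of $e$ as the constant functions. For $y\in\kkE(c,e)$, the class $z=\Phi y-j\phi y$ is killed by $\operatorname{ev}_\infty$. By split exactness it comes from $\kkE(c,C_0(\mathbb N)\otimes e)$. This group is $\bigoplus_k\kkE(c,e)$ by Theorem~\ref{thm:uct}, since $\ksix(c)$ has a resolution by finitely generated projectives. Inner automorphisms act trivially on $\kkE$, so $y-\phi y=\operatorname{ev}_kz=0$ for large $k$.

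For the converse, choose a resolution $Q_1\hookrightarrow Q_0\twoheadrightarrow\ksix(e)$ by countable sums of the $P_i$. Exhaust $Q_1$ and $Q_0$ by increasing finite partial sums with $Q_1^k\subseteq Q_0^k$. Then $\ksix(e)$ is the direct limit of the finitely generated exact complexes $Q_0^k/Q_1^k$. Realize this system by stable $c_k\in\ror$ and full $*$-homomorphisms $c_k\to c_{k+1}$.

The ideal and the quotient of $\varinjlim c_k$ are Kirchberg algebras in $\mathcal N$, and the middle algebra is stable by \cite{HR}. A non-zero ideal of it meets the middle algebra of $c_k$ for all large $k$, and so contains the ideal of each $c_k$. Hence $\varinjlim c_k$ is a stable member of $\ror$ with the same six term sequence as $e$, and we may identify it with $e$. The canonical maps $\iota_k\colon c_k\to e$ are full. By assumption $\phi\iota_k$ and $\iota_k$ have the same class, so they are asymptotically unitarily equivalent. The union of the images of the $\iota_k$ is dense, and therefore $\phi\in\Inn(e)$.
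\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:aut}]
Suppose that the condition on $t\cC$ in (1) or (2) holds, and let $e$ be in the corresponding class. By Theorem~\ref{thm:main}, each automorphism of $\tk_\cC(e)$ lifts to $\kkE(e,e)$. The lift is invertible by Theorem~\ref{thm:uct}, so it comes from $\Aut(e)$. By Lemma~\ref{lem:inn}, $\Inn(e)$ acts trivially on $\tk_\cC(e)$. Conversely, let $\phi$ act trivially. By Theorem~\ref{thm:main}, the class $\phi-\id$ is zero in case (1) and lies in $\Pext^1$ in case (2). In either case it kills $\kkE(c,e)$ for all $c$ with finitely generated $K$-theory, so $\phi\in\Inn(e)$.

Suppose instead that the condition fails. Theorem~\ref{thm:main} provides a non-zero $x\in\ker\Gamma^\cC_{e_1,e_2}$, where $e_1$ has finitely generated $K$-theory, and in case (1) so does $e_2$. Choose a stable $e\in\ror$ which is $\kkE$-equivalent to $e_1\oplus e_2$, and choose $\phi_x\in\Aut(e)$ with class
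\begin{equation}\label{eq:unip}
\begin{pmatrix}1&0\\x&1\end{pmatrix}.
\end{equation}
Then $\phi_x$ acts trivially on $\tk_\cC(e)$. It moves the class of the inclusion in $\kkE(e_1,e)$, so $\phi_x\notin\Inn(e)$ by Lemma~\ref{lem:inn}. This proves (1) and (2).

For (3), take $e_1$ and $e_2$ from Example~\ref{ex:inj}, and let $e$ be equivalent to $e_1\oplus e_2\oplus Se_1$. Exactness at $\Aut(e)$ fails as above. By Example~\ref{ex:surj}, some homomorphism $\alpha\colon\tk_\cE(e_1)\to\tk_\cE(Se_1)$ does not lift to $\kkE$. Regarded as an off-diagonal endomorphism of $\tk_\cE(e)$ it has square zero, so $1+\alpha$ is an automorphism. This automorphism does not lift, since a matrix entry of a lift would be a lift of $\alpha$.
\end{proof}

Finally we allow invariants which are not given by coefficients. An \emph{additive invariant} is an additive functor from the $\kkE$-category of extensions to abelian groups. No exactness or continuity is assumed.

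\begin{theorem}\label{thm:any}
Let $c$ be an extension such that $X=\ksix(c)$ is finite, non-zero and indecomposable. There are a stable $e\in\ror$, with finite $K$-groups killed by the exponent of $X$, and an automorphism $\phi\notin\Inn(e)$ with the following property. Every additive invariant $F$ with $F(\phi)\neq\id$ has a subfunctor isomorphic to $\kkE(c,-)$.
\end{theorem}

\begin{proof}
Choose $c'$ with $\ksix(Sc')=\tau X$, and regard the class $w$ of Lemma~\ref{lem:ar} as a non-zero element of $\kkE(c,c')$. Let $e$ be equivalent to $c\oplus c'$, and let $\phi=\phi_w$ as in \eqref{eq:unip}. As before, $\phi\notin\Inn(e)$.

We claim that $w$ factors through every non-zero morphism $x\colon c\to e'$. Complete $x$ to a triangle $b\xrightarrow{y}c\xrightarrow{x}e'$. If $y_*$ had a right inverse, we could lift it to $s\in\kkE(c,b)$. Then $ys$ would be invertible and $xys=0$, contradicting $x\neq0$. So $wy=0$ by Lemma~\ref{lem:ar}, and hence $w=hx$ for some $h$.

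If $F(\phi)\ne\id$, then $F(w)a\neq0$ for some $a\in F(c)$. By the claim, $F(x)a\neq0$ for every non-zero $x\colon c\to e'$. Thus $x\mapsto F(x)a$ is an injective natural transformation from $\kkE(c,-)$ to $F$.
\end{proof}

\begin{corollary}\label{cor:bounded}
Let $(F_\lambda)$ be any family of additive invariants, and suppose that for one prime $p$ the orders of the groups $F_\lambda(\ff_{p,0})$ have a finite upper bound. Then some stable $e\in\ror$, with finite $K$-groups killed by $p^2$, has an automorphism which is not approximately inner but acts trivially on every $F_\lambda(e)$.
\end{corollary}

\begin{proof}
Choose $r$ such that $p^r$ exceeds the bound, and let $J$ be the unipotent Jordan block of size $r$. Put $X_i=(\Z_{p^2})^r$ for all $i$. Let the differential be $pJ$ from degree $5$ to degree $0$, and multiplication by $p$ elsewhere. This complex is exact. The six components of an endomorphism agree modulo $p$, and their common reduction commutes with $J$. The commutant of $J$ over $\Z_p$ is a local ring, so an idempotent endomorphism is congruent to $0$ or $1$ modulo $p$, and hence equals $0$ or $1$. Thus $X$ is indecomposable.

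If $\ksix(c)=X$, then $\kkE(c,\ff_{p,0})$ surjects onto $\Hom(X,\Z_p\at{3,4})\cong(\Z_p)^r$. So $\kkE(c,-)$ embeds in no $F_\lambda$, and Theorem~\ref{thm:any} applies.
\end{proof}

If each $K$-group of an extension $c$ can be generated by $s$ elements, then $\kkE(c,\ff_{p,0})$ has order at most $p^{2s}$, by Theorem~\ref{thm:uct} and \eqref{eq:adj}. Corollary~\ref{cor:bounded} therefore applies to $\tk_\six$, to $\tk_\cE$, and to every enlargement of them by coefficients whose $K$-groups have a bounded number of generators.

\begin{thebibliography}{99}

\bibitem{AB} M.~Auslander and R.-O.~Buchweitz, \emph{The homological theory of maximal Cohen--Macaulay approximations}, M\'em. Soc. Math. France \textbf{38} (1989), 5--37.

\bibitem{AR} M.~Auslander and I.~Reiten, \emph{Representation theory of Artin algebras III. Almost split sequences}, Comm. Algebra \textbf{3} (1975), 239--294.

\bibitem{Bon} A.~Bonkat, \emph{Bivariante $K$-Theorie f\"ur Kategorien projektiver Systeme von $C^*$-Algebren}, Ph.D. thesis, Universit\"at M\"unster, 2002.

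\bibitem{Dad} M.~Dadarlat, \emph{On the topology of the Kasparov groups and its applications}, J. Funct. Anal. \textbf{228} (2005), 394--418.

\bibitem{DL} M.~Dadarlat and T.~A.~Loring, \emph{A universal multicoefficient theorem for the Kasparov groups}, Duke Math. J. \textbf{84} (1996), 355--377.

\bibitem{DSS} I.~Dell'Ambrogio, G.~Stevenson and J.~\v S\v tov\'\i\v cek, \emph{Gorenstein homological algebra and universal coefficient theorems}, Math. Z. \textbf{287} (2017); arXiv:1510.00426.

\bibitem{ERR1} S.~Eilers, G.~Restorff and E.~Ruiz, \emph{Nonsplitting in Kirchberg's ideal-related $\mathit{KK}$-theory}, Canad. Math. Bull. \textbf{54} (2011); arXiv:0801.0324.

\bibitem{ERR2} S.~Eilers, G.~Restorff and E.~Ruiz, \emph{Ideal related $K$-theory with coefficients}, arXiv:1210.2737.

\bibitem{ERR3} S.~Eilers, G.~Restorff and E.~Ruiz, \emph{Automorphisms of Cuntz--Krieger algebras}, arXiv:1309.1070.

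\bibitem{Fuchs} L.~Fuchs, \emph{Infinite abelian groups}, Vol.~I, Academic Press, 1970.

\bibitem{Gabe} J.~Gabe, \emph{Classification of $\mathcal O_\infty$-stable $C^*$-algebras}, Mem. Amer. Math. Soc. (2024); arXiv:1910.06504.

\bibitem{Hap} D.~Happel, \emph{Triangulated categories in the representation theory of finite dimensional algebras}, Cambridge University Press, 1988.

\bibitem{HR} J.~Hjelmborg and M.~R{\o}rdam, \emph{On stability of $C^*$-algebras}, J. Funct. Anal. \textbf{155} (1998), 153--170.

\bibitem{Kir} E.~Kirchberg, \emph{Das nicht-kommutative Michael-Auswahlprinzip und die Klassifikation nicht-einfacher Algebren}, in: $C^*$-algebras (M\"unster, 1999), Springer, 2000, 92--141.

\bibitem{MN1} R.~Meyer and R.~Nest, \emph{$C^*$-algebras over topological spaces: the bootstrap class}, M\"unster J. Math. \textbf{2} (2009); arXiv:0712.1426.

\bibitem{MN2} R.~Meyer and R.~Nest, \emph{$C^*$-algebras over topological spaces: filtrated $K$-theory}, Canad. J. Math. \textbf{64} (2012); arXiv:0810.0096.

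\bibitem{Nee} A.~Neeman, \emph{On a theorem of Brown and Adams}, Topology \textbf{36} (1997), 619--645.

\bibitem{RiS} C.~M.~Ringel and M.~Schmidmeier, \emph{Submodule categories of wild representation type}, J. Pure Appl. Algebra \textbf{205} (2006), 412--422.

\bibitem{Ror} M.~R{\o}rdam, \emph{Classification of extensions of certain $C^*$-algebras by their six term exact sequences in $K$-theory}, Math. Ann. \textbf{308} (1997), 93--117.

\bibitem{RS} J.~Rosenberg and C.~Schochet, \emph{The K\"unneth theorem and the universal coefficient theorem for Kasparov's generalized $K$-functor}, Duke Math. J. \textbf{55} (1987), 431--474.

\bibitem{TW} A.~S.~Toms and W.~Winter, \emph{Strongly self-absorbing $C^*$-algebras}, Trans. Amer. Math. Soc. \textbf{359} (2007), 3999--4029.

\end{thebibliography}

\end{document}
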